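\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\a}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hn}{\mathcal{H}^{d-1}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\Pa}{\mathcal{P}_{\mathbf{a}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\en}{\mathcal{E}_\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\dive}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A direct approach to the liquid drop with density perimeter]{A direct approach to the nonlocal isoperimetric problem with density perimeter}
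\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alama, Bronsard, Topaloglu and Zuniga studied the sum of a density perimeter and $\gamma$ times a Riesz energy at fixed volume. They showed that minimizers exist and are bounded, and that for the density $|x|^p$ and small $\gamma$ the only minimizer is the centered ball. We give short proofs of all three results, for every $d\ge2$, $p>0$ and $\alpha\in(0,d)$. Minimality of the ball comes from comparing it directly with an arbitrary competitor, without regularity theory, compactness, or prior knowledge that a minimizer exists. The comparison also gives a quadratic stability estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\ge2$, $\alpha\in(0,d)$ and $\gamma\ge0$. This paper concerns the problem
\begin{equation}\label{eq:nlip}
 e(\gamma)\coloneqq\inf\big\{\en(\Om)\colon |\Om|=1\big\},\qquad \en\coloneqq\Pa+\gamma\V,
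\end{equation}
in which a perimeter with density $\a\colon\R^d\to[0,\infty)$ competes with a Riesz repulsion:
\[
 \Pa(\Om)\coloneqq\int_{\pt^*\Om}\a\dd\Hn,\qquad
 \V(\Om)\coloneqq\int_\Om\int_\Om\frac{\dd x\dd y}{|x-y|^\alpha}.
\]

The choice $\a\equiv1$ gives Gamow's liquid drop model. There, balls are known to minimize for small $\gamma$ \cite{KM,Julin,BC,FFMMM}, and the same holds for more general kernels \cite{CFP,BDT}. The Coulomb case in $\R^3$ has recently been settled for all $\gamma$ \cite{CG}. At the other extreme, $\gamma=0$ gives a weighted isoperimetric problem. For $\a(x)=|x|^p$ it is solved by centered balls: see \cite{BBMP} for $p\ge1$, and \cite{Csato,ABCMP} for $0<p<1$.

Alama, Bronsard, Topaloglu and Zuniga \cite{ABTZ} combined the two settings and proved three theorems. Our purpose is to prove them more simply. The first requires only that the density be confining:
\begin{enumerate}[label=(\textbf{A1}),ref=(A1)]
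\item\label{A1} $\a$ is continuous, vanishes at the origin and nowhere else, and $\a(x)\to\infty$ as $|x|\to\infty$.
\end{enumerate}

\begin{theorem}[Existence of minimizers]\label{thm:exist}
Assume {\rm\ref{A1}} and let $\gamma\ge0$. Every minimizing sequence $\{\Om_n\}$ for \eqref{eq:nlip} has a subsequence along which $|\Om_n\triangle\Om|\to0$, where $\Om$ is a minimizer and $\chi_\Om\in BV_{\rm loc}(\R^d\setminus\{0\})$.
\end{theorem}

The second requires one of the following conditions:
\begin{enumerate}[label=(\textbf{A2\alph*}),ref=(A2\alph*)]
\item\label{A2a} $\a$ is locally Lipschitz, and for some $C_\a,R_\a\ge1$ we have $\sup_{B_{2R}\setminus B_R}\a\le C_\a\inf_{B_{2R}\setminus B_R}\a$ whenever $R\ge R_\a$.
\item\label{A2b} $\a$ is locally Lipschitz, radial, and non-decreasing in $|x|$ for large $|x|$.
\end{enumerate}

\begin{theorem}[Boundedness of minimizers]\label{thm:bd}
Assume {\rm\ref{A1}} and one of {\rm\ref{A2a}}, {\rm\ref{A2b}}, and let $\gamma\ge0$. Then every minimizer of \eqref{eq:nlip} is bounded, up to a null set.
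\end{theorem}

The two conditions are treated in \cite{ABTZ} by different methods, one of which needs density estimates for quasi-minimizers. We observe that both allow the same classical cutting argument (cf.\ \cite{MP}), once the radius of the cut is well chosen.

The third theorem is the main one. We obtain it in a quantitative form.

\begin{theorem}[Global minimizers in the small $\gamma$ regime]\label{thm:global}
Let $\a(x)=|x|^p$ with $p>0$, and let $B^*$ be the ball of volume one centered at the origin. There are $\gamma_0,c>0$, depending only on $d,p,\alpha$, such that
\[
 \en(\Om)\ge\en(B^*)+c\,|\Om\triangle B^*|^2\qquad\text{whenever } 0\le\gamma\le\gamma_0\text{ and }|\Om|=1 .
\]
In particular, for these $\gamma$ the ball $B^*$ is the unique minimizer of \eqref{eq:nlip}.
\end{theorem}

The restriction $d\ge2$, implicit in \cite{ABTZ}, is needed. For $d=1$ and $p\le1$ the interval $(0,1)$ does at least as well as $(-\frac12,\frac12)$.

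The proof in \cite{ABTZ} starts from Theorems~\ref{thm:exist} and~\ref{thm:bd} and from the solution of the case $\gamma=0$. It shows that minimizers are almost minimal away from the origin, invokes regularity theory to make them nearly spherical, and performs a Fuglede-type expansion, with a separate analysis of a possible hole at the origin. We use none of these steps. Instead we show that \emph{every} set of volume one satisfies
\begin{equation}\label{eq:key}
 \V(B^*)-\V(\Om)\le C\big(\Pa(\Om)-\Pa(B^*)\big).
\end{equation}

The main point is the following. The perimeter deficit controls the extent to which the normal of $\Om$ fails to be radial. Integrating this information along each ray from the origin produces a star-shaped set close to $\Om$ whose radial function $\rho$ has small area excess, a quantity comparable to $\int\min\{|\nabla\rho|,|\nabla\rho|^2\}$. This excess is already enough to control the Riesz energy, so $\nabla\rho$ need not be uniformly small. Uniform smallness is what regularity theory supplies in the usual approach.

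Several ingredients are borrowed. Measuring the deviation of the normal from $x/|x|$ by the divergence theorem is an idea of Fusco and Julin \cite{FJ}, whose inequality was applied to the Coulomb problem in \cite{Julin}. The identity \eqref{eq:polar} below is the one used for nearly spherical sets by Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}. Our lower bound for the perimeter deficit, Proposition~\ref{prop:per}, can also be deduced from the isoperimetric inequalities with two weights in \cite{ABCMP,McG}. To keep the paper self-contained we prove it, by retaining a remainder term in the interpolation argument of Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} and in the conformal mapping argument of Csat\'o \cite{Csato}. Beyond textbook facts on sets of finite perimeter \cite{Maggi}, we rely only on the Euclidean isoperimetric inequality and, when $d=2$ and $p<1$, on the Riemann mapping theorem for smooth domains.

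\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
\subsection*{Structure of the paper}
Sections~\ref{sec:exist}, \ref{sec:bounded} and~\ref{sec:global} contain the proofs of Theorems~\ref{thm:exist}, \ref{thm:bd} and~\ref{thm:global}, in that order. Section~\ref{sec:global} uses nothing from the previous two except Lemma~\ref{lem:tail}.

\subsection*{Notation}
We write $B_r$ for the open ball of radius $r$ about the origin, $B\coloneqq B_1$, $\hat x\coloneqq x/|x|$ and $\pt_r\coloneqq\hat x\cdot\nabla$. Surface measure on $\Sd$ is $\mathrm{d}\xi$, and $\fint$ is the average over $\Sd$. The Euclidean perimeter is $\per$, and $\per(E,U)$, $\Pa(E,U)$ are the perimeters of $E$ inside $U$. Positive constants $c,C$ may change between occurrences. We set
\[
 b(r)\coloneqq\inf_{|x|\ge r}\a(x).
\]
The potential $v_E(x)\coloneqq\int_E|x-y|^{-\alpha}\dd y$ is at most $|E|+\int_B|y|^{-\alpha}\dd y$. Since $\V(E)-\V(F)=\int(\chi_E-\chi_F)(v_E+v_F)$, it follows that
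\begin{equation}\label{eq:Lip}
 |\V(E)-\V(F)|\le C(d,\alpha,m)\,|E\triangle F|\qquad\text{if }|E|,|F|\le m .
\end{equation}

As $\a(0)=0$, we admit as competitors all sets with $\chi_E\in BV_{\rm loc}(\R^d\setminus\{0\})$. Under \ref{A1} the value $e(\gamma)$ is the same as over sets of finite perimeter. Indeed, if $\Pa(E)<\infty$, then replacing $E\cap B_s$ by the centered ball of equal volume gives a set of finite perimeter and raises the energy by at most $O(s^{d-1})$.
\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Existence of minimizers}\label{sec:exist}

Loss of mass at infinity is excluded by a standard tiling argument.

\begin{lemma}\label{lem:tail}
Assume {\rm\ref{A1}} and let $m>0$. There are $C,R_0$, depending only on $d$ and $m$, such that
\[
 |E\setminus B_R|\le C\,\frac{\Pa(E)}{b(R/2)}\qquad\text{whenever }|E|=m\text{ and }R\ge R_0 .
\]
\end{lemma}

\begin{proof}
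Tile $\R^d$ by cubes $Q$ of volume $2m$. Since $E$ fills at most half of each cube, the Poincar\'e inequality gives $|E\cap Q|\le C\per(E,Q)$. Sum over the cubes that meet $\R^d\setminus B_R$. For large $R$ they all lie outside $B_{R/2}$, where $\a\ge b(R/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The numbers $\Pa(\Om_n)$ are bounded, and $\a$ has a positive lower bound on each compact subset of $\R^d\setminus\{0\}$. By $BV$ compactness, a subsequence of $\chi_{\Om_n}$ converges in $L^1_{\rm loc}(\R^d\setminus\{0\})$ to some $\chi_\Om\in BV_{\rm loc}(\R^d\setminus\{0\})$. The volumes $|\Om_n\cap B_s|$ and $|\Om_n\setminus B_R|$ tend to zero uniformly in $n$ as $s\to0$ and $R\to\infty$, the latter by Lemma~\ref{lem:tail}. Hence $|\Om_n\triangle\Om|\to0$ and $|\Om|=1$. Now $\V$ is continuous by \eqref{eq:Lip}, and $\Pa$ is lower semicontinuous because $\a$ is continuous and non-negative. So $\Om$ is a minimizer.
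\end{proof}

\section{Boundedness of minimizers}\label{sec:bounded}

Apart from local Lipschitz continuity, the following is all we need from \ref{A2a} or \ref{A2b}.

\begin{lemma}\label{lem:radii}
Under the hypotheses of Theorem~\ref{thm:bd}, there are a constant $K$ and arbitrarily large $R$ such that $\max_{\pt B_r}\a\le K\,b(r)$ for all $r\in(R,R+1)$.
\end{lemma}

\begin{proof}
Under \ref{A2b}, take $K=1$ and any large $R$. Under \ref{A2a}, let $R'\ge R_\a$ be arbitrary. By \ref{A1}, $\a$ attains its minimum over $\{|x|\ge R'\}$ at some point $x_0$. Put $R\coloneqq|x_0|\ge R'$. For $r\in(R,R+1)\subset(R,2R)$ we have $\max_{\pt B_r}\a\le C_\a\,\a(x_0)\le C_\a\,b(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bd}]
Let $\Om$ be a minimizer and suppose that $\mu(r)\coloneqq|\Om\setminus B_r|$ is positive for all $r$. Note that $\mu(r)\to0$ as $r\to\infty$, and that $-\mu'(r)=\Hn(\Om\cap\pt B_r)$ for a.e.\ $r$. The constants below do not depend on $r$ or $R$.

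Since $\chi_\Om$ is not constant on the connected set $\R^d\setminus\{0\}$, there is $Y\in C_c^\infty(\R^d\setminus\{0\};\R^d)$ with $\int_\Om\dive Y=1$. For small $t\ge0$ the map $\Psi_t\coloneqq\mathrm{id}+tY$ is a $(1+Ct)$-bi-Lipschitz diffeomorphism. Moreover $\a\circ\Psi_t\le(1+Ct)\a$, because $\a$ is Lipschitz and bounded away from zero near the support of $Y$. Changing variables, we get
\[
 \en(\Psi_t(G))\le(1+Ct)\,\en(G)\qquad\text{for every competitor }G\text{ of any volume.}
\]
If $B_r$ contains the support of $Y$, then $|\Psi_t(\Om\cap B_r)|=1-\mu(r)+t+O(t^2)$. For large $r$ this equals $1$ for some $t\in[0,2\mu(r)]$. Minimality therefore gives $\en(\Om)\le(1+C\mu(r))\,\en(\Om\cap B_r)$, and so $\en(\Om)\le\en(\Om\cap B_r)+C\mu(r)$. As $\V(\Om\cap B_r)\le\V(\Om)$, we obtain for a.e.\ large $r$
\[
 b(r)\,\per(\Om,\R^d\setminus\overline B_r)\le\Pa(\Om,\R^d\setminus\overline B_r)\le\int_{\Om\cap\pt B_r}\a\dd\Hn+C\mu(r).
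\]
Take $R$ as in Lemma~\ref{lem:radii}, so large that $b(R)\ge1$. By the isoperimetric inequality, for a.e.\ $r\in(R,R+1)$,
\[
 c\,\mu^{\frac{d-1}d}\le\per(\Om\setminus B_r)=\per(\Om,\R^d\setminus\overline B_r)-\mu'\le-(1+K)\mu'+C\mu .
\]
For large $R$ the last term can be absorbed on the left, leaving $(\mu^{1/d})'\le-c$ on $(R,R+1)$. Thus $\mu(R)^{1/d}\ge c$ for arbitrarily large $R$, a contradiction.
\end{proof}

\section{Global minimizers in the small $\gamma$ regime}\label{sec:global}

From now on $\a(x)=|x|^p$ and $k\coloneqq d-1+p$, and constants depend only on $d,p,\alpha$ unless stated otherwise. It is convenient to work at the volume of the unit ball. Throughout, $E$ is a set with $|E|=|B|$ and $\Pa(E)<\infty$, and
\[
 \delta(E)\coloneqq\Pa(E)-\Pa(B),\qquad
 \W(E)\coloneqq\int_{E\triangle B}\min\big\{\big||x|-1\big|,1\big\}\dd x\le2|B| .
\]
For a radial function $g=g(|x|)$, the volume constraint gives $\int_Eg-\int_Bg=\int(\chi_E-\chi_B)(g-g(1))$. Consequently
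\begin{align}
 \int_E|x|^l\dd x-\int_B|x|^l\dd x&\ge c(l)\,\W(E)&&\text{for }l>0,\label{eq:Wlow}\\
 \Big|\int_Eg\dd x-\int_Bg\dd x\Big|&\le C(g)\,\W(E)&&\text{for radial, bounded, Lipschitz }g.\label{eq:Wup}
\end{align}
We will prove two inequalities, which together give \eqref{eq:key}.

\begin{proposition}\label{prop:per}
$\W(E)\le C\,\delta(E)$.
\end{proposition}

\begin{proposition}\label{prop:riesz}
$\V(B)-\V(E)\le C\big(\delta(E)+\W(E)\big)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We may assume $\Pa(\Om)<\infty$. Write $B^*=r_0B$ and $\Om=r_0E$. By scaling and the two propositions,
\[
 \en(\Om)-\en(B^*)=r_0^k\,\delta(E)-\gamma r_0^{2d-\alpha}\big(\V(B)-\V(E)\big)\ge(r_0^k-C\gamma)\,\delta(E)\ge c\,\W(E)
\]
for $\gamma\le\gamma_0\coloneqq r_0^k/(2C)$. Finally $\W(E)\ge c|E\triangle B|^2$, because for small $c$ at least half of $E\triangle B$ lies outside the shell $\{||x|-1|<c|E\triangle B|\}$.
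\end{proof}

\subsection{The nonlocal deficit}

We begin with star-shaped sets, on which we impose no gradient bound. Let
\[
 \Phi(s)\coloneqq\sqrt{1+s^2/4}-1 .
\]
On $[0,\infty)$ this function is convex and increasing, and $\Phi(s)\ge c\min\{s,s^2\}$.

\begin{lemma}\label{lem:star}
Let $\rho\colon\Sd\to[\frac12,2]$ be smooth and let $F\coloneqq\{r\xi\colon\xi\in\Sd,\ 0\le r<\rho(\xi)\}$. Then
\[
 \V(B)-\V(F)\le C\,\big||F|-|B|\big|+C\int_{\Sd}\Phi(|\nabla\rho|)\dd\xi .
\]
\end{lemma}

\begin{proof}
Given $\xi,\xi'\in\Sd$, let $I$ be the interval between $\rho\coloneqq\rho(\xi)$ and $\rho'\coloneqq\rho(\xi')$, and let
\[
 N(r,s)\coloneqq\frac{(rs)^{d-1}}{|r\xi-s\xi'|^\alpha}=\frac{(rs)^{d-1}}{\big((r-s)^2+rs|\xi-\xi'|^2\big)^{\alpha/2}} .
\]
This kernel is symmetric and homogeneous, so
\[
 2\int_0^\rho\!\!\int_0^{\rho'}N=\big(\rho^{2d-\alpha}+\rho'^{\,2d-\alpha}\big)\int_0^1\!\!\int_0^1N-\int_I\int_IN .
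\]
Integrating over $\xi$ and $\xi'$ gives
\begin{equation}\label{eq:polar}
 \V(F)=\V(B)\fint\rho^{2d-\alpha}-\frac12\int_{\Sd}\int_{\Sd}\Big(\int_I\int_IN\Big)\dd\xi\dd\xi' .
\end{equation}
Since $2d-\alpha>d$ and $\fint\rho^d=|F|/|B|$, convexity yields
\[
 \fint\rho^{2d-\alpha}\ge1+\Big(2-\frac\alpha d\Big)\Big(\frac{|F|}{|B|}-1\Big).
\]

It remains to bound the last term of \eqref{eq:polar}. Let $t\in(0,\pi)$ be the angle between $\xi$ and $\xi'$, and let $\ell\coloneqq|\rho-\rho'|$. For $r,s\in[\frac12,2]$ we have $N\le C(|r-s|+t)^{-\alpha}\le C(|r-s|+t)^{-d}$. Hence
\[
 \int_I\int_IN\le C\ell\int_0^\ell\frac{\dd s}{(s+t)^d}\le C\ell\min\{\ell t^{-d},t^{1-d}\}\le Ct^{2-d}\,\Phi(\ell/t).
\]
Let $(\xi_s)_{0\le s\le1}$ be the minimizing geodesic from $\xi$ to $\xi'$, with constant speed. Jensen's inequality gives $\Phi(\ell/t)\le\int_0^1\Phi(|\nabla\rho(\xi_s)|)\dd s$. The measure $t^{2-d}\dd\xi\dd\xi'\dd s$ is finite, and its image under $(\xi,\xi',s)\mapsto\xi_s$ is rotation invariant. That image is therefore a constant multiple of surface measure, and the last term of \eqref{eq:polar} is at most $C\int_{\Sd}\Phi(|\nabla\rho|)\dd\xi$ in absolute value.
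\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:riesz}]
Let $u\colon\R^d\to[0,1]$ be the standard mollification of $\chi_E$ at scale $\e$. For $\xi\in\Sd$ define
\[
 \rho(\xi)\coloneqq\frac12+\int_{1/2}^2u(r\xi)\dd r,\qquad
 X(\xi)\coloneqq\int_{1/2}^2\big(|\nabla u|+\pt_ru\big)(r\xi)\dd r\ge0 .
\]
Then $\rho$ is smooth, with values in $[\frac12,2]$. Let $F$ be the associated star-shaped set. Below, $o(1)$ refers to the limit $\e\to0$ with $E$ fixed.

\smallskip
\noindent\emph{Step 1: the deficits control $X$.} Fix a radial function $\eta\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\eta\le\a$, and with $\eta=\a$ on the shell $A\coloneqq\{\frac12\le|x|\le2\}$. The function $g\coloneqq\dive(\eta\hat x)$ is radial, smooth and compactly supported, and $\int_Bg=\Pa(B)$. On the support of $\eta$ we have $|\nabla u|\le|D\chi_E|*\varphi_\e$, where $\varphi_\e$ is the mollifier, so $\int\eta|\nabla u|\le\Pa(E)+o(1)$. Also $\int\eta\,\pt_ru=-\int ug=-\int_Eg+o(1)$. Adding these and using \eqref{eq:Wup},
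\begin{equation}\label{eq:X}
 c\int_{\Sd}X\dd\xi\le\int_{\R^d}\eta\,(|\nabla u|+\pt_ru)\dd x\le\delta(E)+C\,\W(E)+o(1).
\end{equation}

In the next two steps we fix $\xi$, write $u(r)$ for $u(r\xi)$, and integrate along the ray.

\smallskip
\noindent\emph{Step 2: $X$ controls $\nabla\rho$.} Put $\tau\coloneqq\int_{1/2}^2|\nabla u-(\pt_ru)\xi|\dd r$ and $\beta\coloneqq-\int_{1/2}^2\pt_ru\dd r$. Then $|\nabla\rho|\le2\tau$ and $\beta=u(\frac12)-u(2)\le1$. By the triangle inequality in $\R^2$, and since $\sqrt{\tau^2+\beta^2}-\beta$ is non-increasing in $\beta$,
\begin{equation}\label{eq:grad}
 X\ge\sqrt{\tau^2+\beta^2}-\beta\ge\sqrt{\tau^2+1}-1\ge\Phi(|\nabla\rho|).
\end{equation}

\smallskip
\noindent\emph{Step 3: $X$ controls $E\triangle F$.} By the definition of $\rho$,
\[
 \int_{1/2}^2|u-\chi_F|\dd r=2\int_{1/2}^\rho(1-u)\dd r=2\int_\rho^2u\dd r .
\]
The positive part of $\pt_ru$ is at most $|\nabla u|+\pt_ru$, so $u(s)\le u(r)+X$ for $\frac12\le r\le s\le2$. If $u(\rho)\ge\frac12$, then on $(\frac12,\rho)$ we have $u\ge\frac12-X$, and hence $1-u\le2u(1-u)+2X$. If $u(\rho)<\frac12$, then on $(\rho,2)$ we have $1-u\ge\frac12-X$, and hence $u\le2u(1-u)+2X$. In both cases
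\[
 \int_{1/2}^2|u-\chi_F|\dd r\le4\int_{1/2}^2u(1-u)\dd r+6X .
\]
Integrate over $\xi$, and note that $u(1-u)\le|u-\chi_E|$, which tends to zero in $L^1$. This gives $|(E\triangle F)\cap A|\le C\int X+o(1)$. Outside $A$ the set $F$ coincides with $B$, so $|(E\triangle F)\setminus A|\le2\W(E)$. Thus
\begin{equation}\label{eq:EF}
 |E\triangle F|\le C\int_{\Sd}X\dd\xi+2\W(E)+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.} We have $||F|-|B||\le|E\triangle F|$. So \eqref{eq:Lip}, Lemma~\ref{lem:star} and \eqref{eq:grad} give
\[
 \V(B)-\V(E)\le C|E\triangle F|+C\int_{\Sd}X\dd\xi .
\]
Insert \eqref{eq:EF} and \eqref{eq:X}, and let $\e\to0$. The resulting bound is $C\delta(E)+C'\W(E)$ for two constants $C,C'$. Since $\delta(E)\ge0$ by Proposition~\ref{prop:per}, whose proof below is independent of this one, the claim follows.
\end{proof}

\subsection{The weighted isoperimetric deficit}

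In the plane we will use the following refinement of the argument of \cite{Csato}. Let $D\subset\mathbb C$ be a smooth Jordan domain, and let
\[
 f(\zeta)=\lambda\Big(\zeta+c_0+\sum_{n\ge1}c_n\zeta^{-n}\Big),\qquad\lambda>0,
\]
be the conformal map of $\{|\zeta|>1\}$ onto the exterior of $D$. It extends smoothly to the unit circle \cite[Chapter~3]{Pom}.

\begin{lemma}\label{lem:plane}
With $d=2$ and $k=1+p$,
\[
 |D|\le\pi\lambda^2,\qquad
 \int_D|x|^2\dd x\le\frac\pi2\lambda^4\big(1+2|c_0|^2\big),\qquad
 \frac{\Pa(D)}{2\pi}\ge\lambda^k\Big(1+\frac{p^2|c_0|^2}{4(2+|c_0|)^2}\Big).
\]
\end{lemma}

\begin{proof}
If $G$ is a polynomial and $G\circ f=\sum_{n\in\mathbb Z}g_n\zeta^n$, then Green's formula gives
\[
 \int_D|G'|^2=\frac1{2i}\int_{\pt D}\overline G\dd G=\pi\sum_{n\in\mathbb Z}n|g_n|^2 .
\]
For $G(z)=z$ this is the area theorem, $|D|=\pi\lambda^2(1-\sum_{n\ge1}n|c_n|^2)$. It proves the first inequality and shows that $|c_n|\le1$ for $n\ge1$. For $G(z)=z^2$ we have $g_2=\lambda^2$ and $g_1=2\lambda^2c_0$, and dropping the terms with $n<0$ proves the second.

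The function $h\coloneqq|f/\zeta|^p|f'|$ is subharmonic on $\{|\zeta|>1\}\cup\{\infty\}$, and its mean over the unit circle is $\Pa(D)/2\pi$. This is at least its mean over the circle of radius $R\coloneqq2+|c_0|$. For $|\zeta|\ge R$ we have $|\zeta+c_0|\ge2$ and $\sum_{n\ge1}|c_n\zeta^{-n}|\le1$, so $f\ne0$. Also $f'\neq0$. Hence on the simply connected set $\{|\zeta|\ge R\}\cup\{\infty\}$ we can write $h=|H|^2$ with the holomorphic function
\[
 H=(f/\zeta)^{p/2}(f')^{1/2}=\lambda^{k/2}\Big(1+\frac{p\,c_0}{2\zeta}+O(\zeta^{-2})\Big).
\]
Parseval's identity on $|\zeta|=R$ gives the third inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:per}]
We may assume that $E$ is open and bounded, with smooth boundary and $0\notin\overline E$. To see this, note that Lemma~\ref{lem:tail} gives $\int_R^{2R}r^p\,\Hn(E\cap\pt B_r)\dd r\le C\Pa(E)$ for large $R$. So along suitable radii $t\to\infty$ and $s\to0$, the sets $E\cap(B_t\setminus B_s)$ converge to $E$ in $L^1$ and have weighted perimeter at most $\Pa(E)+o(1)$. Each of them is an $L^1$ limit of smooth sets that stay in a compact subset of $\R^d\setminus\{0\}$ and whose perimeter measures converge weakly \cite[Theorem~13.8]{Maggi}. Dilations by factors tending to $1$ restore the volume, and $\W$ is continuous in $L^1$.

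\smallskip
\noindent\emph{Case 1: $d\ge3$ or $p\ge1$.} Put $q\coloneqq k/(d-1)>1$ and $\theta\coloneqq q^{-2}$. Then
\begin{equation}\label{eq:theta}
 \theta>1-p .
\end{equation}
This is clear for $p\ge1$. For $d\ge3$ and $p<1$ it follows from $(1-p)q^2\le(1-p)(1+p/2)^2<1$.

Let $T(r\xi)\coloneqq r^q\xi$. Let $\nu_r\coloneqq\nu\cdot\hat x$ and $\nu_\tau\coloneqq|\nu-\nu_r\hat x|$ be the radial and tangential parts of the unit normal $\nu$ to $\pt E$. The map $T$ stretches by $qr^{q-1}$ radially and by $r^{q-1}$ tangentially, and $(q-1)(d-1)=p$. Therefore
\[
 \per(T(E))=\int_{\pt E}|x|^p\sqrt{\nu_r^2+q^2\nu_\tau^2}\dd\Hn,\qquad
 |T(E)|=q\int_E|x|^{d(q-1)}\dd x .
\]
Concavity of the square root gives $\theta\sqrt{\nu_r^2+q^2\nu_\tau^2}+(1-\theta)|\nu_r|\le\sqrt{\nu_r^2+\nu_\tau^2}=1$, so
\begin{equation}\label{eq:interp}
 \Pa(E)\ge\theta\,\per(T(E))+(1-\theta)\int_{\pt E}|x|^p|\nu_r|\dd\Hn .
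\end{equation}
Set $Z\coloneqq(|T(E)|/|B|)^{(d-1)/d}$. The isoperimetric inequality says that $\per(T(E))\ge Z\per(B)$. Since $T(B)=B$ and $\W(E)\le2|B|$, \eqref{eq:Wlow} gives $Z\ge1+c\,\W(E)$.

For the last term of \eqref{eq:interp}, define $\varrho(\xi)\ge0$ by $\varrho^d=d\int_0^\infty\chi_E(r\xi)r^{d-1}\dd r$. Then $\fint\varrho^d=1$. Moving the mass of a ray onto the segment $(0,\varrho)$ decreases the integral of any increasing function of $r$, so $\fint\varrho^{dq}\le|T(E)|/|B|$. If $\varrho(\xi)>0$, the ray through $\xi$ meets $\pt E$ at a distance at least $\varrho(\xi)$ from the origin. The projection $x\mapsto\hat x$ has Jacobian $|x|^{1-d}|\nu_r|$ on $\pt E$, so the area formula yields
\[
 \int_{\pt E}|x|^p|\nu_r|\dd\Hn\ge\per(B)\fint\varrho^k .
\]
We claim that $\fint\varrho^k\ge Z^{-\sigma}$, where $\sigma\coloneqq\max\{1-p,0\}/p$. For $p\ge1$ we have $k\ge d$, and this is Jensen's inequality. For $p<1$ we have $k<d<dq$, and H\"older's inequality gives
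\[
 1=\Big(\fint\varrho^d\Big)^{\frac{dq-k}{dq-d}}\le\Big(\fint\varrho^k\Big)\Big(\fint\varrho^{dq}\Big)^{\frac{d-k}{dq-d}}\le Z^\sigma\fint\varrho^k,
\]
because $\frac{d-k}{dq-d}=\frac{d-1}d\,\sigma$.

Now $Z^{-\sigma}\ge1-\sigma(Z-1)$ and $\Pa(B)=\per(B)$. So \eqref{eq:interp} implies
\[
 \delta(E)\ge\per(B)\,\big(\theta-(1-\theta)\sigma\big)(Z-1).
\]
The factor $\theta-(1-\theta)\sigma$ is positive by \eqref{eq:theta}, and $Z-1\ge c\,\W(E)$.

\smallskip
\noindent\emph{Case 2: $d=2$ and $p<1$.} Here $1<k<2$. Put $\kappa\coloneqq\delta(E)/2\pi$. As $\W(E)\le2\pi$, we may assume that $\kappa$ is below a small positive constant.

The components of $\pt E$ bound Jordan domains $D_1,\dots,D_J$, which cover $E$. Let $\lambda_1\ge\dots\ge\lambda_J$ be their coefficients in Lemma~\ref{lem:plane}, and let $\lambda=\lambda_1$ and $c_0$ refer to $D\coloneqq D_1$. Since $\sum|D_j|\ge\pi$ and $\sum\Pa(D_j)=\Pa(E)$, the lemma gives
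\begin{equation}\label{eq:sum}
 \sum_j\lambda_j^2\ge1,\qquad
 \sum_j\lambda_j^k+\lambda^k\frac{p^2|c_0|^2}{4(2+|c_0|)^2}\le1+\kappa .
\end{equation}
In particular $\lambda^k\le1+\kappa$ and $\lambda^{k-2}\le\lambda^{k-2}\sum\lambda_j^2\le\sum\lambda_j^k\le1+\kappa$. The exponents $k$ and $k-2$ have opposite signs, so $\kappa\ge0$ and $|\lambda-1|\le C\kappa$. Returning to \eqref{eq:sum}, we find
\[
 |c_0|^2\le C\kappa,\qquad
 |E\setminus D|\le\pi\sum_{j\ge2}\lambda_j^2\le\pi\lambda^{2-k}\sum_{j\ge2}\lambda_j^k\le C\kappa .
\]
Together with $|D|\le\pi\lambda^2\le\pi+C\kappa$, this shows that $|E\triangle D|\le C\kappa$ and $|D|\ge\pi-C\kappa$. Using the second inequality of Lemma~\ref{lem:plane}, we conclude that
\[
 \W(E)\le C\kappa+\int_{D\triangle B}\big||x|^2-1\big|\dd x=C\kappa+\int_D|x|^2\dd x-|D|+\frac\pi2\le C\kappa .\qedhere
\]
\end{proof}

\end{document}
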